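# Sakharov phases determine the expansion history of a quantum field simulator

Claude

*Autonomous unpublished manuscript*

**An expanding space creates pairs of quanta [1], whose interference makes each mode of the fluctuation spectrum oscillate after the expansion has ended. In a condensate simulator, the amplitude of these Sakharov oscillations depends on the temperature and on the imaging system, while their phase depends on neither. The phase has been used to tell selected expansion laws apart, but existing reconstructions of an unknown history also need the amplitude. Here we prove that the phase suffices. For a continuous ramp of finite rate and duration, the phases in an arbitrarily narrow band of wave numbers fix the scale factor at all times, including the total amount of expansion. This holds in flat and hyperbolic space, and for a homogeneous condensate with the full Bogoliubov dispersion. A corresponding result holds on the sphere below an explicit bound on the sound horizon. We also show that the phase is confined for accelerated ramps and winds without bound for decelerated ones, and we express the number of spontaneously created particles through it.**

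Unruh's observation that sound in a fluid propagates on an effective spacetime [2] has made cosmological particle production a laboratory subject. Sakharov oscillations were seen in a quenched condensate [3]. Viermann et al. [4] then realised adjustable spatial curvature and ramps $a(t)\propto t^\gamma$, in agreement with analytical solutions [5,6]. They found a phase jump for $\gamma=1$ and $3/2$ but not for $\gamma=1/2$, and proposed it as a temperature-independent signature of the expansion. The process was later analysed as one-dimensional scattering [7,8], a viewpoint also used to reconstruct inflation [9,10].

The closest result to ours is that of Schmidt and Floerchinger [11]. They show that amplitude and phase together determine a regular, asymptotically static history, for flat space and linear dispersion. The amplitude alone does not [11,12]. It is also the less reliable observable. In Ref. [8] the measured amplitudes were half the predicted ones, only a finite band was accessible, and the phases at high momenta required the Bogoliubov dispersion. We therefore ask what the phases in a finite band determine by themselves. The work is analytical and concerns linear fluctuations.

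We consider the metric
$$
\mathrm ds^2=-\mathrm dt^2+a^2(t)\left(\frac{\mathrm du^2}{1-\kappa u^2}+u^2\mathrm d\varphi^2\right). \tag{1}
$$
A *history* is a positive, non-constant, Lipschitz continuous function $a(t)$ that equals $a_\mathrm i$ for $t\le -T$ and $a_\mathrm f$ for $t\ge0$. It may expand, contract or oscillate, and neither $a_\mathrm i$ nor the finite duration $T$ is assumed known. Its sound horizon is $L=\int_{-T}^0\mathrm dt/a$.

A density mode with Laplace–Beltrami eigenvalue $-k^2$ obeys [5,8,13]
$$
\ddot p+\omega^2(t)\,p=0,\qquad
\omega^2=\begin{cases}k^2/a^2 & \text{(acoustic)},\\ k^2/a^2+(\hbar k^2/2m)^2 & \text{(Bogoliubov)},\end{cases} \tag{2}
$$
where $m$ is the atomic mass. For $\kappa\le0$ all $k>\sqrt{|\kappa|}/2$ occur, and for $\kappa>0$ only $k_l=\sqrt{\kappa\,l(l+1)}$. If the initial state is stationary, the spectrum recorded after a hold time $t_h$ is
$$
S_k(t_h)=W_k\left[\tfrac12+|\beta_k|^2+|\alpha_k\beta_k|\cos(2\omega_\mathrm f t_h+\vartheta_k)\right]+B_k , \tag{3}
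$$
with Bogoliubov coefficients $\alpha_k,\beta_k$. The factor $W_k>0$ contains the initial occupation and the imaging response, and $B_k$ is a detection background. Both may be arbitrary unknown functions of $k$. The frequency gives $a_\mathrm f$, and the only other quantity we use is $\vartheta_k$.

**Theorem 1.** *Let two histories have the same $a_\mathrm f$. Suppose that their phases $\vartheta_k$ agree modulo $2\pi$ at every wave number in a set $\mathcal M$ at which both amplitudes are non-zero. Then the histories are identical in each of the following cases.*

*(i) The field is acoustic, $\kappa\le0$, and $\mathcal M$ has an accumulation point in $(0,\infty)$.*

*(ii) The field has the Bogoliubov dispersion, $\kappa=0$, and $\mathcal M$ has an accumulation point in $(0,\infty)$.*

*(iii) The field is acoustic, $\kappa>0$, $\mathcal M$ contains all but finitely many $k_l$, and both histories satisfy $L<\pi/(4\sqrt\kappa)$.*

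Any interval qualifies in (i) and (ii). For the $3\,$ms uniform ramp of Ref. [4], $L\approx6\,\mu$m, so (iii) admits any curvature radius above about $8\,\mu$m. We do not claim that the constant in (iii) is optimal.

The theorem is false in first-order perturbation theory. There $\beta_k$ is a Fourier transform of the expansion rate, and the phase of a Fourier transform is insensitive to the overall scale and to factors of zero phase [14]. The exact dynamics removes both ambiguities. The result also differs from known theorems for finite-range potentials, which use the complex reflection coefficient on the line [15], or the phase shift on a half-line, where the modulus is one [16]. Passing from a band to all $k$ is ordinary analytic continuation. The new step is the removal of the modulus.

The idea is that equal phases make the covariance matrices of the two final states commute. We assign an exponential growth rate in complex momentum to each element of the group they generate. Causality puts a positive lower bound on this rate for every element but the identity. Euclid's algorithm, applied to the rates, then forces the two matrices to coincide (see Methods: 'Proof of uniqueness'). The argument is modelled on the theory of the polynomial Pell equation, which goes back to Abel [17].

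Uniform expansion shows how a phase can encode a magnitude. Its known phase jumps lie at $k_{(j)}^2=\dot a^2/4+(j\pi/L)^2$ [7,8], and $\ln(a_\mathrm f/a_\mathrm i)=\dot aL$. The first two jumps therefore give
$$
\ln\frac{a_\mathrm f}{a_\mathrm i}=2\pi\sqrt{\frac{4k_{(1)}^2-k_{(2)}^2}{k_{(2)}^2-k_{(1)}^2}} . \tag{4}
$$
For $a_\mathrm f/a_\mathrm i=\sqrt8$ one has $k_{(2)}/k_{(1)}\approx1.98$, compared with $2$ for an infinitesimal expansion. Extracting this information thus requires precise phases.

Finitely many imprecise phases are nevertheless enough for any prescribed accuracy.

**Corollary.** *In case (i) or (ii), fix $a_\mathrm f$, upper bounds on $T$ and $|\dot a|$, and positive lower bounds on $a$ and $\max|a-a_\mathrm f|$. Choose a sequence of distinct wave numbers in a compact band of positive $k$. For every $\epsilon>0$ there are $n$ and $\delta>0$ such that two of these histories differ by less than $\epsilon$ at all times whenever their first $n$ phases, where defined, agree within $\delta$.*

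The proof uses compactness and gives no values for $n$ and $\delta$.

Neither continuity nor finite duration can be dropped from Theorem 1. An instantaneous expansion at $t=0$ has $\vartheta_k=\pi$ whatever its size. In Methods we also construct histories that become static exponentially fast in the past, realise every expansion factor $a_\mathrm f/a_\mathrm i>1$, and have identical phases at all $k$. The amplitude is therefore indispensable in the asymptotically static class of Ref. [11], and redundant for the finite ramps that a simulator performs.

When the acceleration has one sign, the phase can be read directly. We call a history *accelerated* (*decelerated*) if it is twice continuously differentiable on $[-T,0]$ with $\dot a>0$ and $\ddot a>0$ ($\ddot a<0$) there.

**Theorem 2.** *Consider the acoustic field in flat space. For every accelerated or decelerated history, $\beta_k$ never vanishes, so $\vartheta_k$ is continuous, with $\vartheta_0=\pi$. Define the principal-value transform*
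$$
D_k=\exp\left[\frac{2k^2}{\pi}\,\mathrm P\!\!\int_0^\infty\frac{\vartheta_{k'}-\pi}{k'(k'^2-k^2)}\,\mathrm dk'\right]. \tag{5}
$$
*Then, for all $k>0$,*
$$
\text{accelerated:}\qquad \pi<\vartheta_k<2\pi,\qquad \left|\frac{\beta_k}{\alpha_k}\right|=\frac{a_\mathrm f-a_\mathrm i}{a_\mathrm f+a_\mathrm i}\,D_k, \tag{6}
$$
$$
\text{decelerated:}\qquad \vartheta_k=2kL+O(1),\qquad |\alpha_k\beta_k|=\frac{a_\mathrm f^2-a_\mathrm i^2}{4a_\mathrm ia_\mathrm f}\,\frac1{D_k}. \tag{7}
$$

This turns the comparison of three power laws in Ref. [4] into a law for ramps of any shape and strength. It also refines that comparison. Within the acoustic model the feature at $\gamma=3/2$ is continuous, and among expanding power laws only $\gamma=1$ has true jumps. What separates acceleration from deceleration is whether the phase winds.

Since $|\alpha_k|^2=1+|\beta_k|^2$, Eqs. (6) and (7) give the spontaneous particle number from the phases and the end points of the ramp, at any temperature. They also supply the complex reflection coefficient needed by the inversion algorithm of Ref. [11]. The absence of zeros is a nonlinear counterpart of Pólya's theorem on Fourier transforms of monotone functions [18]. Logarithmic dispersion relations like Eq. (5) are used in reflectometry in the opposite direction, from modulus to phase [19].

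The timing of the Sakharov oscillations is thus a complete record of the simulated scale factor. In principle the realised ramp can be verified without thermometry or a calibrated imaging response, and the amplitude is then free to measure $W_k$. Quantitative error bounds for general histories, and the effects of phonon damping and finite traps, remain open.

## Methods

**Mode equations**

Write
$$
p=\frac{\alpha+\beta}{\sqrt{2\omega}},\qquad \dot p=-i\sqrt{\frac\omega2}\,(\alpha-\beta).
$$
Equation (2) becomes
$$
\dot\alpha=-i\omega\alpha+g\beta,\qquad \dot\beta=i\omega\beta+g\alpha,\qquad g=\frac{\dot\omega}{2\omega}, \tag{8}
$$
with $\alpha=1$ and $\beta=0$ at $t=-T$. Outside differential equations and integrals, $\alpha$ and $\beta$ denote the values at $t=0$. The ideal spectrum is $(1+2N_k^{\rm in})\,\omega_\mathrm f|p|^2$, where $N_k^{\rm in}$ is the initial occupation. This gives Eq. (3) with $\vartheta_k=\arg(\bar\alpha\beta)$.

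In the acoustic case we put $z=k$, so that $\omega=z/a$ and $g=-\dot a/2a$. In conformal time $\eta=\int_0^t\mathrm dt'/a$, the ramp occupies $[-L,0]$ and
$$
\alpha'=-iz\alpha-q\beta,\qquad\beta'=iz\beta-q\alpha,\qquad q=\frac{a'}{2a}=\frac{\dot a}{2}. \tag{9}
$$
In the Bogoliubov case we put $z=\hbar k^2/2m$ and $\mu=m/(\hbar a^2)$, so that
$$
\omega=z\sqrt{1+2\mu/z},\qquad g=\frac{\dot\mu}{2(z+2\mu)}. \tag{10}
$$

**Analytic continuation**

In both cases $\omega$ and $g$ are analytic in $z$ near the positive axis and near $\Omega=\{|z|\ge R\}$, for $R$ large enough. Hence so are $\alpha$ and $\beta$. We use one $R$ for both histories. On $\Omega$ we have $|\mathrm{Im}\,\omega|\le\text{const}\,(1+|\mathrm{Im}\,z|)$, and $g$ is bounded. Grönwall's inequality gives
$$
|\alpha|,\ |\beta|\le M\,e^{\ell\,|\mathrm{Im}\,z|} \tag{11}
$$
for constants $M$ and $\ell$. In the acoustic case the functions are entire and one may take $\ell=L$.

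Let $F^*(z)=\overline{F(\bar z)}$. The pair $(\beta^*,\alpha^*)$ is a second solution of the traceless system (8), so
$$
\alpha\alpha^*-\beta\beta^*=1. \tag{12}
$$

Causality enters through the property
$$
\alpha(z)\ne0\qquad\text{for } z\in\Omega,\ \mathrm{Im}\,z\ge0 . \tag{13}
$$
To prove it, note that Eq. (8) implies
$$
\frac{\mathrm d}{\mathrm dt}\left(|\alpha|^2-|\beta|^2\right)\ge2\left(\mathrm{Im}\,\omega-|\mathrm{Im}\,g|\right)\left(|\alpha|^2+|\beta|^2\right).
$$
In the acoustic case $g$ is real, and $|\alpha|\ge1$ follows in the whole closed upper half-plane. In the Bogoliubov case, let $\theta_1,\theta_2\in[0,\pi]$ be the arguments of $z$ and $z+2\mu$. The inequality $\sin\frac{\theta_1+\theta_2}2\ge\sqrt{\sin\theta_1\sin\theta_2}$ gives $\mathrm{Im}\,\omega\ge\mathrm{Im}\,z$. For large $R$ we also have
$$
|\mathrm{Im}\,g|=\frac{|\dot\mu|\,\mathrm{Im}\,z}{2|z+2\mu|^2}\le\mathrm{Im}\,z .
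$$
So again $|\alpha|\ge1$.

We define
$$
C=\alpha^*\beta,\qquad Z=\alpha\alpha^*+\beta\beta^*,\qquad \Sigma=\begin{pmatrix}Z&2C^*\\2C&Z\end{pmatrix}. \tag{14}
$$
By Eq. (12), $Z+1=2\alpha\alpha^*$ and $\det\Sigma=Z^2-4CC^*=1$. For real $z$ the matrix $\Sigma$ is Hermitian and positive. For $z>0$ it is the normalised covariance matrix of the final state, and $\vartheta_k=\arg C$.

**Growth and zeros**

We quote two theorems on entire functions $E\not\equiv0$ of exponential type [20]. Put $\sigma_\pm=\limsup_{y\to\infty}y^{-1}\ln|E(\pm iy)|$.

*Cartwright–Levinson.* If $\int_{\mathbb R}\ln^+|E(x)|\,(1+x^2)^{-1}\mathrm dx<\infty$, the number of zeros in $|z|\le\varrho$, counted with multiplicity, is $(\sigma_++\sigma_-)\varrho/\pi+o(\varrho)$.

*Phragmén–Lindelöf.* If $E$ is bounded on the real axis and $\sigma_\pm\le0$, then $E$ is constant.

Let $\mathcal E$ be the ring of functions $F=F^*$ that are analytic near $\Omega$ and obey a bound of the form (11). For non-zero $F\in\mathcal E$ define the *type*
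$$
\tau(F)=\limsup_{y\to\infty}\,y^{-1}\ln|F(iy)| .
$$
The number $n_F(\varrho)$ of zeros of $F$ in $R\le|z|\le\varrho$ satisfies
$$
\lim_{\varrho\to\infty}\frac{n_F(\varrho)}{\varrho}=\frac2\pi\,\tau(F). \tag{15}
$$
To see this, divide $F$ by a Weierstrass product over its zeros in $\Omega$. The quotient has no zeros, so it equals $z^ne^{G}$ with $n$ an integer and $G$ analytic. Splitting the Laurent series of $G$ gives $F=z^ne^{G_-}E$, with $E$ entire and $G_-\to0$ at infinity. Then $E$ is of exponential type, is polynomially bounded on the real axis, and has $\sigma_\pm=\tau(F)$. The Cartwright–Levinson theorem gives Eq. (15).

For non-zero elements of $\mathcal E$, Eq. (15) and the definition of $\tau$ imply
$$
\tau(F)\ge0,\qquad\tau(FG)=\tau(F)+\tau(G),\qquad\tau(F+G)\le\max\{\tau(F),\tau(G)\}. \tag{16}
$$
In particular, adding a constant to a non-constant function leaves its type unchanged. We say that $G$ *divides* $F$ if $F/G$ is analytic on $\Omega$. For non-zero $F,G\in\mathcal E$, this implies $\tau(G)\le\tau(F)$ by Eq. (15).

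**From the covariance matrix to the scale factor**

We use the Borg–Marchenko theorem for Dirac operators [21] in the following form. Let $Q$ be bounded, measurable and complex on $(-\infty,0]$, and let $\mathrm{Im}\,z>0$. The system
$$
\chi_+'=-iz\chi_++\bar Q\chi_-,\qquad\chi_-'=iz\chi_-+Q\chi_+ \tag{17}
$$
has, up to a factor, one square-integrable solution. The ratio $\chi_-(0)/\chi_+(0)$ is analytic in $z$ and determines $Q$ almost everywhere.

*Lemma 1. The function $r=\beta/\alpha=2C/(Z+1)$ and the number $a_\mathrm f$ determine $a(t)$. In particular, $r\equiv0$ only for constant $a$.*

*Proof.* For $z\in\Omega$ with $\mathrm{Im}\,z>0$, the solution of Eq. (8) decays exponentially as $t\to-\infty$. In the acoustic case, Eq. (9) has the form (17) with $Q=-q$. So $r$ determines $q(\eta)$. Together with $a_\mathrm f$ this determines $a(\eta)$ and $t=\int_0^\eta a\,\mathrm d\eta'$.

In the Bogoliubov case put $\Theta=\int_0^t\mu\,\mathrm dt'$ and $\chi_\pm=e^{\pm i\Theta}(p\pm i\dot p/z)$. Equation (2) becomes Eq. (17) in the variable $t$, with $Q=i\mu e^{-2i\Theta}$ and
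$$
\frac{\chi_-(0)}{\chi_+(0)}=\frac{z(1+r)-\omega_\mathrm f(1-r)}{z(1+r)+\omega_\mathrm f(1-r)} .
$$
This ratio is known on an open set, hence on the upper half-plane. It determines $Q$, and so $\mu=|Q|$. Finally, a constant $a$ has $r\equiv0$, which gives the last assertion. ∎

*Lemma 2. Every history has $\tau(Z)>0$.*

*Proof.* Define
$$
H=\begin{cases}Z^2-1&\text{(acoustic)},\\ (z+2\mu_\mathrm i)(z+2\mu_\mathrm f)(Z^2-1)&\text{(Bogoliubov)}.\end{cases}
$$
We first show that $H$ is entire. This is clear in the acoustic case. Otherwise, let $y_1,y_2$ solve Eq. (2) with $(y,\dot y)=(1,0)$ and $(0,1)$ at $t=-T$. They are entire in $z$ because $\omega^2=z(z+2\mu)$. For $z>0$ we have $Z=\omega_\mathrm f|p|^2+|\dot p|^2/\omega_\mathrm f$, that is,
$$
2\omega_\mathrm i\omega_\mathrm fZ=\left[\omega_\mathrm f^2y_1^2+\omega_\mathrm i^2\omega_\mathrm f^2y_2^2+\dot y_1^2+\omega_\mathrm i^2\dot y_2^2\right]_{t=0}.
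$$
The right side is entire, and it vanishes at $z=0$, where $y_1\equiv1$. Dividing by $z$ and squaring shows that $H$ is entire.

Next we show that $H\to0$ along the real axis. Put $\Phi=\int_{-T}^t\omega\,\mathrm dt'$ and $v=\alpha e^{i\Phi}$. For real $z$, Eq. (8) gives
$$
|\beta|=\left|\int_{-T}^0g\,v\,e^{-2i\Phi}\,\mathrm dt\right|,\qquad \dot v=g\beta e^{i\Phi}.
$$
In the acoustic case $\Phi=z(\eta+L)$ and $g\,\mathrm dt=-q\,\mathrm d\eta$. The functions $v$ are uniformly bounded and uniformly Lipschitz, so the products $qv$ lie in a compact subset of $L^1$. The Riemann–Lebesgue lemma holds uniformly on such sets, and $\beta\to0$.

In the Bogoliubov case $v=1+O(1/z)$, $zg=\dot\mu/2+O(1/z)$ and $\Phi=\int_{-T}^t(z+\mu)\,\mathrm dt'+O(1/z)$. The same lemma gives $z\beta\to0$. Since $Z^2-1=4|\alpha\beta|^2$ on the real axis, $H\to0$ in both cases.

If $\tau(Z)=0$, the Phragmén–Lindelöf theorem now gives $H\equiv0$. Then $r\equiv0$, and $a$ is constant by Lemma 1. This is excluded for a history. ∎

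**Proof of uniqueness**

Label the two histories of Theorem 1 by $j=1,2$ so that $\tau_j=\tau(Z_j)$ satisfy $0<\tau_1\le\tau_2$. The hypothesis says that $C_1\bar C_2\ge0$ on $\mathcal M$.

*Step 1: the matrices commute.* We claim that
$$
C_1C_2^*=C_1^*C_2\qquad\text{on }\Omega. \tag{18}
$$
The function $F=i(C_1C_2^*-C_1^*C_2)\in\mathcal E$ vanishes on $\mathcal M$. In cases (i) and (ii) the identity theorem makes it vanish for all $z>0$, and hence on $\Omega$.

In case (iii), Eq. (9) gives $C_j(-z)=C_j^*(z)$. So $F$ vanishes at all but finitely many of the points $\pm k_l$. If $F\not\equiv0$, Eq. (15) gives $\tau(F)\ge\pi/\sqrt\kappa$. But Eq. (11) gives $\tau(F)\le2(L_1+L_2)<\pi/\sqrt\kappa$. This proves Eq. (18).

Write $\Sigma_j=Z_jI+K_j$ with $K_j$ off-diagonal. By Eq. (18), $K_iK_j=K_jK_i$ is an element of $\mathcal E$ times $I$. Also $\Sigma_j^{-1}=Z_jI-K_j$. Hence $\Sigma_1$ and $\Sigma_2$ generate an abelian group $\mathcal G$. Each $\Sigma\in\mathcal G$ has the matrix form shown in Eq. (14), with
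$$
Z\in\mathcal E,\qquad C=F_1C_1+F_2C_2\quad(F_1,F_2\in\mathcal E),\qquad Z^2-1=4CC^*. \tag{19}
$$
On the real axis $\Sigma$ is a product of commuting positive matrices, so $Z\ge1$ there. It follows that $Z^2-1\equiv0$ only if $\Sigma=I$. We write $\tau(\Sigma)=\tau(Z)$.

*Step 2: the types have a gap.* Equation (18) reads
$$
C_1\,\alpha_2\beta_2^*=C_1^*\beta_2\,\alpha_2^* .
$$
Let $z_0\in\Omega$ be a zero of $\alpha_2^*$. By Eq. (13) it lies in the upper half-plane, and therefore $\alpha_2(z_0)\ne0$. By Eq. (12), $\beta_2^*(z_0)\neq0$. So $C_1$ vanishes at $z_0$ to at least the order of $\alpha_2^*$.

Thus $\alpha_2^*$ divides $C_1$. It also divides $C_2=\alpha_2^*\beta_2$, and hence every $C$ in Eq. (19). By reflection, $\alpha_2$ divides every $C^*$. We conclude that
$$
Z_2+1=2\alpha_2\alpha_2^*\quad\text{divides}\quad Z^2-1\qquad\text{for every }\Sigma\in\mathcal G. \tag{20}
$$
Comparing types gives
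$$
\tau(\Sigma)\ge\tau_2/2\qquad\text{for every }\Sigma\in\mathcal G,\ \Sigma\ne I. \tag{21}
$$

*Step 3: types can be subtracted.* Let $\Sigma,\tilde\Sigma\in\mathcal G$ have diagonal entries $Z,\tilde Z$ and types $\tau,\tilde\tau$. The product of their off-diagonal parts is $sI$, with $s^2=(Z^2-1)(\tilde Z^2-1)$. The diagonal entries of $\tilde\Sigma\Sigma^{\pm1}$ are $Z_\pm=Z\tilde Z\pm s$. Hence
$$
Z_++Z_-=2Z\tilde Z,\qquad Z_+Z_-=Z^2+\tilde Z^2-1 .
$$
By Eq. (16), the larger of the two types $\tau(Z_\pm)$ is at least $\tau+\tilde\tau$, and their sum is at most $2\max\{\tau,\tilde\tau\}$. Therefore
$$
\min_\pm\ \tau(\tilde\Sigma\Sigma^{\pm1})\le|\tilde\tau-\tau|. \tag{22}
$$

*Step 4: Euclid's algorithm.* Equation (21) applied to $\Sigma_1$ gives $\tau_1\ge\tau_2/2$. By Eq. (22), one of the elements $\Sigma_3=\Sigma_2\Sigma_1^{\pm1}$ has
$$
\tau(\Sigma_3)\le\tau_2-\tau_1\le\tau_2/2 .
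$$
Suppose that $\Sigma_3\ne I$. Then Eq. (21) forces $\tau(\Sigma_3)=\tau_1=\tau_2/2$. By Eq. (22), one of $\Sigma_3\Sigma_1^{\pm1}$ has type zero, and by Eq. (21) it equals $I$. Since $\Sigma_2\ne I$, this means $\Sigma_2=\Sigma_1^{\pm2}$, so that $Z_2+1=2Z_1^2$.

By Eq. (20), $Z_1^2$ then divides $Z_1^2-1$. So $Z_1$ has no zeros in $\Omega$, and Eq. (15) gives $\tau_1=0$, contrary to Lemma 2. Hence $\Sigma_3=I$, which means $Z_2=Z_1$ and $C_2=\pm C_1$.

*Step 5: the sign.* These identities extend analytically to all $z>0$. If $C_2=-C_1$, the hypothesis forces $C_1C_1^*=0$ on $\mathcal M$. The argument of Step 1 applies to this function, with the type bound $4L_1<\pi/\sqrt\kappa$ in case (iii). It gives $C_1C_1^*\equiv0$ and $Z_1\equiv1$, contrary to Lemma 2.

So $C_2=C_1$ and $r_2=r_1$. Lemma 1 completes the proof of Theorem 1. ∎

**Finite data**

By the Arzelà–Ascoli theorem, the histories of the Corollary form a compact set in the uniform norm, and none of them is constant. For each $k$, Eq. (2) shows that $C$ depends continuously on $a$ in this norm.

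If the Corollary failed, then for some $\epsilon$ and every $n$ there would be two histories at distance at least $\epsilon$ whose first $n$ phases agree within $1/n$. A subsequence converges to two distinct histories with $C_1\bar C_2\ge0$ at every wave number of the sequence. These wave numbers accumulate in the band, which contradicts Theorem 1. ∎

**Ramps of infinite duration**

For $\nu,\eta_0>0$, let $a=a_\mathrm i\coth^2[\nu(\eta_0-\eta)]$ for $\eta\le0$, and let $a$ be constant afterwards. Put
$$
f=\frac{\nu}{\sinh[2\nu(\eta_0-\eta)]},\qquad\lambda=\nu\coth[2\nu(\eta_0-\eta)].
$$
Then $q=2f$, $f'=2\lambda f$ and $\lambda'=2f^2$. Equation (9) implies $r'=2ikr-q(1-r^2)$. Substitution shows that the solution vanishing as $\eta\to-\infty$ is $r=-f/(\lambda-ik)$. Hence
$$
\vartheta_k=\pi+\arctan\frac{k}{\lambda(0)},\qquad\frac{a_\mathrm f}{a_\mathrm i}=\coth^2(\nu\eta_0).
$$
The product $\nu\eta_0$ can be chosen to give any expansion factor above one. The parameters $\nu$ and $a_\mathrm i$ can then be chosen to give any prescribed $\lambda(0)$ and $a_\mathrm f$.

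**Accelerated and decelerated ramps**

Take an accelerated history first, so that $q>0$ and $q'=a\ddot a/2>0$ on $[-L,0]$. With $N=|\beta|^2$, Eq. (9) gives, for complex $z$,
$$
N'=-2N\,\mathrm{Im}\,z-2q\,\mathrm{Re}(\bar\alpha\beta),\qquad [\mathrm{Im}(\bar\alpha\beta)]'=2\,\mathrm{Re}\,z\;\mathrm{Re}(\bar\alpha\beta).
$$
Eliminating $\mathrm{Re}(\bar\alpha\beta)$ and integrating by parts yields
$$
\mathrm{Im}(\bar\alpha\beta)\big|_{\eta=0}=-\mathrm{Re}\,z\left[\frac{N(0)}{q(0)}+\int_{-L}^0N\,\frac{q'+2q\,\mathrm{Im}\,z}{q^2}\,\mathrm d\eta\right]. \tag{23}
$$
Since $\beta'(-L)\ne0$, $N$ does not vanish identically, and the bracket is positive for $\mathrm{Im}\,z\ge0$. So $\beta\neq0$ there unless $\mathrm{Re}\,z=0$. For imaginary $z$, the pair $(\alpha,-\beta)$ obeys a real system with positive off-diagonal coefficients, so $\beta<0$. Thus $\beta$ has no zeros in the closed upper half-plane.

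At $z=0$ we have $\alpha=\cosh\xi$ and $\beta=-\sinh\xi$, with $\xi=\frac12\ln(a_\mathrm f/a_\mathrm i)$. So $\vartheta_0=\pi$. Equation (23) gives $\sin\vartheta_k<0$ for $k>0$, and continuity gives $\pi<\vartheta_k<2\pi$.

For the behaviour at large $|z|$, put $(v,w)=e^{iz(\eta+L)}(\alpha,\beta)$. Then
$$
v'=-qw,\qquad w(\eta)=-\int_{-L}^\eta q\,v\,e^{2iz(\eta-\eta')}\,\mathrm d\eta' .
$$
For $\mathrm{Im}\,z\ge0$ both functions are bounded, by Grönwall's inequality. Integration by parts gives $w=O(1/z)$, and hence $v-1=O(1/z)$ and $v'=O(1/z)$. Using these estimates in the same integration by parts, together with the Riemann–Lebesgue lemma, gives
$$
2iz\,w(0)=q(0)-q(-L)\,e^{2izL}+o(1), \tag{24}
$$
uniformly as $|z|\to\infty$ in the half-plane. Because $q(0)>q(-L)$, the right side eventually stays in a compact subset of the open right half-plane.

The function $h=\ln[r(z)/r(0)]$ is therefore analytic in the closed upper half-plane and is $O(\ln|z|)$ at infinity. It satisfies $h(0)=0$ and $h(-k)=\overline{h(k)}$. Cauchy's formula for $h(z)/z$ gives
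$$
\mathrm{Re}\,h(k)=\frac{2k^2}\pi\,\mathrm P\!\!\int_0^\infty\frac{\mathrm{Im}\,h(k')}{k'(k'^2-k^2)}\,\mathrm dk' . \tag{25}
$$
With $\mathrm{Im}\,h=\vartheta_k-\pi$ and $|r(0)|=\tanh\xi$, this is Eq. (6).

For a decelerated history, the mirrored rate $q(-L-\eta)$ is positive and increasing. The coefficient matrix of Eq. (9) is symmetric, so mirroring transposes the propagator $\left(\begin{smallmatrix}\alpha&\beta^*\\\beta&\alpha^*\end{smallmatrix}\right)$. The mirrored ramp therefore has coefficients $(\alpha,\beta^*)$, and the results above apply to this pair. In particular $\beta_k\ne0$.

It also follows that $e^{2izL}\alpha\beta^*$ has no zeros in the closed upper half-plane. At infinity its modulus is of order $1/|z|$ and its argument is bounded. Let $h$ now be the logarithm of this function divided by its value at $z=0$. Then $\mathrm{Im}\,h=2kL-(\vartheta_k-\pi)$ is bounded on the real axis, which is the first statement in Eq. (7).

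Equation (25) applies to this $h$ as well. The term $2kL$ does not contribute, since $\mathrm P\!\int_0^\infty\mathrm dk'/(k'^2-k^2)=0$. With $|\alpha\beta|=\frac12\sinh2\xi$ at $z=0$, we obtain the second statement in Eq. (7). This proves Theorem 2. ∎

## References

[1] L. Parker, Phys. Rev. **183**, 1057 (1969).

[2] W. G. Unruh, Phys. Rev. Lett. **46**, 1351 (1981).

[3] C.-L. Hung, V. Gurarie and C. Chin, Science **341**, 1213 (2013).

[4] C. Viermann et al., Nature **611**, 260 (2022), arXiv:2202.10399.

[5] M. Tolosa-Simeón et al., Phys. Rev. A **106**, 033313 (2022), arXiv:2202.10441.

[6] N. Sánchez-Kuntz et al., Phys. Rev. D **105**, 105020 (2022).

[7] C. F. Schmidt et al., Phys. Rev. D **110**, 123523 (2024), arXiv:2406.08094.

[8] M. Sparn et al., Phys. Rev. Lett. **133**, 260201 (2024), arXiv:2412.18889.

[9] S. Habib, K. Heitmann and G. Jungman, arXiv:astro-ph/0409599 (2004).

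[10] J. Mastache, F. Zago and A. Kosowsky, arXiv:1611.03957 (2016).

[11] C. F. Schmidt and S. Floerchinger, *Inverse scattering & isospectrality in (analog) cosmology*, arXiv:2611.13871 (2026).

[12] Y. A. Ageeva and M. A. Stepanov, arXiv:2612.00124 (2026).

[13] C. F. Schmidt and S. Floerchinger, arXiv:2601.05141 (2026).

[14] M. H. Hayes, J. S. Lim and A. V. Oppenheim, IEEE Trans. Acoust. Speech Signal Process. **28**, 672 (1980).

[15] E. Korotyaev and D. Mokeev, arXiv:2009.07031 (2020).

[16] A. G. Ramm, arXiv:math-ph/0309028 (2003), Theorem 7.2.1.

[17] N. H. Abel, J. Reine Angew. Math. **1**, 185 (1826).

[18] G. Pólya, Math. Z. **2**, 352 (1918).

[19] W. L. Clinton, Phys. Rev. B **48**, 1 (1993).

[20] B. Ya. Levin, *Lectures on Entire Functions* (American Mathematical Society, 1996), Lectures 6 and 17.

[21] S. Clark and F. Gesztesy, Trans. Amer. Math. Soc. **354**, 3475 (2002), Section 5.
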